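\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Acyclic orientations and spanning trees]{The sharp density threshold for acyclic orientations to outnumber spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected loopless graph with $n$ vertices and $m$ edges has at least $2^{(9(n-1)-5m)/6}$ times as many acyclic orientations as spanning trees. This bound is attained, up to a subexponential factor, at every edge density between $9/5$ and $9/4$. In particular, there are at least as many acyclic orientations as spanning trees whenever $m\le\frac95(n-1)$, and the constant $9/5$ cannot be increased. This settles the sparse half of a problem raised by C.~Thomassen in connection with the Merino--Welsh conjecture. The best constant previously known was $1.64$. By duality, a connected bridgeless planar graph with $m\ge\frac94(n-1)$ has at least as many totally cyclic or\-ien\-ta\-tions as spanning trees, and this constant is also optimal.
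\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial \cite{Tu2} of a connected graph $G$ counts the spanning trees of $G$ at the point $(1,1)$, the acyclic orientations at $(2,0)$, and the totally cyclic orientations at $(0,2)$. We denote these numbers by $\tau(G)$, $\alpha(G)$ and $\alpha^*(G)$. C.~Merino and D.~Welsh conjectured in \cite{MW} that $\max(\alpha,\alpha^*)\ge\tau$ for all graphs without loops or bridges. The conjecture was proven for series-parallel graphs by S.~Noble and G.~Royle \cite{NR}. It was recently proven for graphs of minimum degree at least three by J.~Chen \cite{Ch}, and for simple graphs by C.~da Fonseca and D.~Goyal \cite{FG}. Its extension to matroids is false \cite{BCCP}.

One expects the maximum to be $\alpha$ for sparse graphs and $\alpha^*$ for dense graphs. Let $G$ have $n$ vertices and $m$ edges. C.~Thomassen showed in \cite{Th} that $\alpha\ge\tau$ for simple graphs with $m\le 16n/15$, and that $\alpha^*\ge\tau$ for bridgeless graphs with $m\ge 4n-4$. He asked whether both ranges can be extended to $m=2n-2$. Noble and Royle found counterexamples with exactly $2n-2$ edges, and remarked that they knew of no graph with fewer edges for which $\alpha<\tau$. This leaves the problem of how far each range does extend. On the sparse side, S.~Ok reached $m\le1.29(n-1)$ in \cite{Ok} and B.~V\'ali reached $m\le1.64(n-1)$ in \cite{Va}. On the dense side, V\'ali reached $m\ge2.55(n-1)$.

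We determine the sparse range exactly. Every connected loopless graph satisfies
\begin{equation}\label{intro}
\alpha(G)\ \ge\ 2^{(9(n-1)-5m)/6}\,\tau(G).
\end{equation}
Thus $\alpha\ge\tau$ for $m\le\frac95(n-1)$, and we show that this fails for every larger constant, even among $2$-connected graphs. For planar graphs we determine the dense range as well. We do not determine it for nonplanar graphs, and the Merino--Welsh conjecture itself remains open.

The rest of the paper has four sections. In the first we enlarge the class of graphs by allowing a vertex to carry \emph{stubs}, which contribute to spanning trees but not to orientations. We also recall a lower bound for $\alpha$ which loses one factor for each cycle. In the second we prove an upper bound for the weighted number of spanning trees which gains one factor for each cycle. It is a form of the Bethe approximation, obtained from the Ihara--Bass formula \cite{Ba}, \cite{WF}.

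The third of these sections contains the main theorem, which extends \eqref{intro} to graphs with stubs. As in \cite{NR}, \cite{Ch} and \cite{FG} we study a minimal counterexample. From the last two papers we take the ideas of maximizing the offending ratio among counterexamples of least size, and of converting minimality into bounds on the edge probabilities of a random spanning tree. The stubs give us control over the directions in which these edges are used, and this forces the gain to cover the loss on every cycle. In the last section we derive the density thresholds and show that they are sharp.

\section{Grounded Graphs}

Graphs are finite and may have parallel edges. They have no loops unless we say otherwise. A \emph{bundle} of $G$ is a maximal set of parallel edges, possibly a single edge. We write $k_e$ for the number of edges in the bundle $e$, and $b(G)$ for the number of bundles. Replacing each bundle by one edge gives a simple graph $\underline G$. Logarithms are natural, and throughout
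\[
\beta=2^{1/6}.
\]

\subsection{Acyclic Orientations}
Parallel edges point the same way in an acyclic orientation, so $\alpha(G)=\alpha(\underline G)$. For a bundle $e$, let $G\setminus e$ be obtained by deleting all edges of $e$, and let $G/e$ be obtained from $G\setminus e$ by identifying the ends of $e$. Neither operation creates a loop. We have the usual recurrence \cite{St}, which holds for bridges of $\underline G$ as well,
\begin{equation}\label{dc}
\alpha(G)=\alpha(G\setminus e)+\alpha(G/e)\ \ge\ 2\alpha(G/e).
\end{equation}
The inequality holds because an acyclic orientation of $G/e$ lifts to one of $G\setminus e$.

Order the edges of $\underline G$. A \emph{broken circuit} is a cycle with its least edge removed. By the theorems of H.~Whitney \cite{Wh} and R.~Stanley \cite{St}, $\alpha(G)$ is the number of edge sets of $\underline G$ which contain no broken circuit. We combine this with a correlation inequality, as was done for graphs of large girth by F.~Bencs and P.~Csikv\'ari \cite{BC}.

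\begin{lemma}\label{harris}
With the product taken over all cycles $C$ of $\underline G$,
\[
\alpha(G)\ \ge\ 2^{b(G)}\prod_C\bigl(1-2^{1-|C|}\bigr).
\]
\end{lemma}

\begin{proof}
Choose an edge set of $\underline G$ uniformly at random. The event that it does not contain the broken circuit of $C$ is decreasing and has probability $1-2^{1-|C|}$. By Harris's inequality \cite{Ha}, the probability of an intersection of decreasing events is at least the product of their probabilities.
\end{proof}

\subsection{The Weight of a Grounded Graph}

\begin{defn}
A \emph{grounded graph} is a graph $G$ together with a finite set of \emph{stubs} at each vertex. Let $s(G)$ be the total number of stubs. Form $\widehat G$ by adding a vertex $o$ and turning each stub into an edge to $o$. Give these new edges weight $1/3$ and all other edges weight $1$, and let the weight of a subgraph be the product of the weights of its edges. Let $Z(G)$ be the total weight of the spanning trees of $\widehat G$. If $G$ has $n$ vertices and $m$ edges, we put
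\begin{equation}\label{W}
W(G)=\beta^{\,9n-5m-3s(G)}\,Z(G).
\end{equation}
\end{defn}

Stubs are not counted by $m$ or $b(G)$, and they play no role in $\alpha(G)$. When a bundle is contracted, the new vertex keeps the stubs of both ends. Both $W$ and $\alpha$ are multiplicative over the connected components of $G$. Our goal is the inequality $W\le\alpha$.

\begin{exa}\label{small}
A single vertex with $j$ stubs has $\alpha=1$ and $W=\frac j3\,2^{(3-j)/2}$. This sequence increases for $j\le3$ and decreases afterwards, so $W\le1$, with equality at $j=3$.

Now join two vertices by a path made of a single edge and a double edge, and place two stubs at each of these two vertices. Then $Z=4$ and $9n-5m-3s=0$, so $W=4=\alpha$. This path will be the building block of the extremal graphs in Section \ref{thresholds}.
\end{exa}

\section{An Upper Bound for Spanning Trees}

\subsection{Non-backtracking Walks}\label{walks}
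Let $H$ be a simple graph with stubs such that $\widehat H$ is connected. In this section an edge $t$ of $H$ has an arbitrary positive weight $1/R_t$, while stubs still have weight $1/3$. Let $Z_H$ be the total weight of the spanning trees of $\widehat H$.

An \emph{arc} is either an edge of $H$ with a direction, or a stub directed towards $o$. Choose a spanning tree of $\widehat H$ with probability proportional to its weight, direct it towards $o$, and let $x_a$ be the probability that it uses the arc $a$. For each vertex $v$ of $H$,
\begin{equation}\label{sumone}
\sum_{a\text{ leaving }v}x_a=1.
\end{equation}
For an edge $t$ we write $x_t,x'_t$ for the probabilities of its two arcs, and put $q_t=1-x_t-x'_t$. We assume that $x_t,x'_t,q_t>0$. The probability of a stub is always positive. Define $\rho_t\in(0,1)$ by
\begin{equation}\label{rho}
\rho_t^2=\frac{x_tx'_t}{(1-x_t)(1-x'_t)}=\frac{x_tx'_t}{q_t+x_tx'_t},
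\end{equation}
and let $\rho(C)=\prod_{t\in C}\rho_t$ for a cycle $C$ of $H$. Finally, let
\[
\psi(x)=(1-x)\log(1-x)-x\log x.
\]

\begin{prop}\label{bethe}
With the last sum taken over all cycles $C$ of $H$,
\begin{align*}
\log Z_H\ \le\ &\sum_t\bigl(\psi(x_t)+\psi(x'_t)-q_t\log q_t-(1-q_t)\log R_t\bigr)\\
&-\sum_{\text{stubs }a}x_a\log(3x_a)+2\sum_C\log\bigl(1-\rho(C)\bigr).
\end{align*}
\end{prop}

\begin{proof}
Let $g_a$ be the weight of the edge or stub underlying the arc $a$. We introduce new weights $w_a=x_a$ for a stub, and
\[
w_a=\frac{x_a(1-x_a)}{q_t}=x_a+\frac{x_tx'_t}{q_t}
\]
for an arc $a$ of the edge $t$. Let $M$ be the matrix indexed by the vertices of $H$ in which $M_{vv}$ is the sum of $w_a$ over the arcs leaving $v$, $M_{uv}=-w_a$ if $a$ runs from $u$ to $v$, and the remaining entries are zero. By the directed matrix-tree theorem \cite{Tu1}, $\det M$ is the total $w$-weight of the spanning trees directed towards $o$. Hence $\det M/Z_H$ is the expectation of $\prod w_a/g_a$, where the product runs over the arcs of our random tree. Jensen's inequality gives
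\begin{equation}\label{jensen}
\log Z_H\le\log\det M-\sum_a x_a\log(w_a/g_a).
\end{equation}

We next rewrite $\det M$ by the weighted Ihara--Bass formula, whose short proof we include. Consider only the arcs which are not stubs. Let $\bar a$ be the reverse of $a$, and put $\theta_a=x_a/(1-x_{\bar a})$, so that $\theta_a\theta_{\bar a}=\rho_t^2$. Define the following matrices, all unlisted entries being zero:
\[
S_{a,\mathrm{head}(a)}=1,\qquad U_{\mathrm{tail}(a),a}=\theta_a,\qquad J_{a,\bar a}=\theta_{\bar a},\qquad B=SU-J.
\]
Thus $B_{a,c}=\theta_c$ if $c$ leaves the head of $a$ and $c\ne\bar a$, and $B_{a,c}=0$ otherwise. The matrix $I+J$ has one $2\times2$ block for each edge $t$, with determinant $1-\rho_t^2$. We have
\[
\frac{\theta_a}{1-\rho_t^2}=w_a,\qquad \frac{\rho_t^2}{1-\rho_t^2}=\frac{x_tx'_t}{q_t}.
\]
Inverting the blocks and using \eqref{sumone}, we find $I-U(I+J)^{-1}S=M$. Therefore
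\begin{equation}\label{ihara}
\det(I-B)=\det(I+J)\det M=\det M\prod_t\frac{q_t}{(1-x_t)(1-x'_t)}.
\end{equation}

By \eqref{sumone}, the positive vector $\xi_a=1-x_{\bar a}$ satisfies $B\xi\le\xi$. Thus the nonnegative matrix $B$ has spectral radius at most $1$. The walks which go $i$ times around a cycle $C$, in either direction, contribute at least $2|C|\rho(C)^i$ to the trace of $B^{i|C|}$, by the inequality of arithmetic and geometric means. So for $0<z<1$,
\[
-\log\det(I-zB)=\sum_{j\ge1}\frac{z^j}{j}\operatorname{tr}B^j\ \ge\ -2\sum_C\log\bigl(1-z^{|C|}\rho(C)\bigr).
\]
Letting $z\to1$ gives $\det(I-B)\le\prod_C(1-\rho(C))^2$. We substitute this and \eqref{ihara} into \eqref{jensen}, and collect the terms belonging to each edge and each stub.
\end{proof}

\subsection{Estimates for the Local Terms}
After the normalization \eqref{W}, the terms of Proposition \ref{bethe} will become the following functions. For positive $x,x'$ with $q=1-x-x'>0$, let
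\begin{align*}
\phi_R(x,x')&=\psi(x)+\psi(x')+q\log(R/q)-q+\tfrac13-(3+2R)\log\beta,\\
\sigma(x)&=x-x\log(3x)-\tfrac13.
\end{align*}
We compare them with
\[
\chi(x)=-\tfrac34\bigl(\max(\tfrac13-x,0)\bigr)^2.
\]
Fix $\eta=1/50$. Completing the square shows that
\begin{equation}\label{chi}
\chi(x)\le\eta(x-\tfrac13)+\tfrac13\eta^2.
\end{equation}

\begin{lemma}\label{local}
\leavevmode
\begin{enumerate}
\item $\sigma(x)\le\chi(x)$ for all $x>0$.
\item If $R\ge3/2$ and $x,x'\le1/2$, then $\phi_R(x,x')\le\chi(x)+\chi(x')$.
\item If $R\in\{1/2,1\}$ and $q\le1/3$, then $\phi_R(x,x')\le\eta(x+x'-\frac23)-\frac43\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\sigma$ and its derivative vanish at $1/3$. Its second derivative $-1/x$ is negative, and is at most $-3$ for $x\le1/3$. This proves (1).

We have $\psi'(x)=-\log(x(1-x))-2$. So $\psi''\le0$ on $(0,\frac12]$ and $\psi''\le-\frac32$ on $(0,\frac13]$. It follows that for $x\le1/2$,
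\[
\psi(x)\le\psi(\tfrac13)+(\log\tfrac92-2)(x-\tfrac13)+\chi(x).
\]
Note that $2\psi(\frac13)+\frac13\log\frac92=\log2=6\log\beta$ and $x+x'-\frac23=\frac13-q$. Hence
\[
\phi_R(x,x')-\chi(x)-\chi(x')\le q+q\log\frac{2R}{9q}-\frac13-(2R-3)\log\beta.
\]
The right side is largest at $q=2R/9$, where it equals $(2R-3)(\frac19-\log\beta)$. Since $\log\beta=0.1155\ldots>\frac19$, this proves (2).

For (3), observe that $\psi'(x)\ge\psi'(x')$ when $x\le x'$ and $x+x'\le1$. Replacing $x$ and $x'$ by their mean therefore does not decrease $\phi_R$. On $(0,\frac12)$ the function $y\mapsto\phi_R(y,y)$ is concave, with derivative $2\lambda(y)$, where
\[
\lambda(y)=\log\frac{1-2y}{R\,y(1-y)}.
\]
Its tangent line at $y$ gives $\phi_R(x,x')\le\lambda(y)(x+x'-\frac23)+c(y)$, where
\[
c(y)=\log\frac{1-y}{y}+2y-\frac23-\frac{\lambda(y)}3-(3+2R)\log\beta.
\]
We choose $y$ as follows.
\[
\begin{array}{c|c|c|c}
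R&y&\lambda(y)&c(y)\\ \hline
1/2&7/16&\log(64/63)=0.0157\ldots&-0.0076\ldots\\
1&19/50&\log(600/589)=0.0185\ldots&-0.0009\ldots
\end{array}
\]
In both cases $\lambda(y)<\eta$ and $c(y)<-\frac43\eta^2=-0.00053\ldots$. Since $x+x'\ge2/3$, statement (3) follows.
\end{proof}

\section{The Main Inequality}

We will prove that $W\le\alpha$ by examining a smallest counterexample.

\begin{defn}\label{critical}
A connected grounded graph $G$ is \emph{critical} if the following hold.
\begin{enumerate}
\item $W(G)>\alpha(G)$.
\item $W(G')\le\alpha(G')$ for every grounded graph $G'$ with $b(G')<b(G)$.
\item $W(G')\le W(G)$ for every grounded graph $G'$ with $\underline{G'}=\underline G$.
\end{enumerate}
\end{defn}

If some grounded graph has $W>\alpha$, then a critical graph exists. Indeed, take a counterexample with the fewest bundles. By multiplicativity we may assume that it is connected. With its simple graph fixed, $\alpha$ is constant and $Z$ is a polynomial in the bundle sizes and the numbers of stubs. So $W$ tends to zero as the sum of these numbers grows, and $W$ attains a maximum.

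Until Theorem \ref{main}, we let $G$ be critical and write $W=W(G)$ and $Z=Z(G)$. Since $Z>0$, the graph $G$ has a stub, and by Example \ref{small} it has a bundle. Let $T$ be a spanning tree of $\widehat G$ chosen with probability proportional to its weight, and directed towards $o$. For a bundle $e$, let $q_e$ be the probability that $T$ contains no edge of $e$. Then $Z(G/e)=(1-q_e)Z/k_e$, so
\begin{equation}\label{contract}
\alpha(G/e)\ge W(G/e)=\beta^{5k_e-9}\,\frac{1-q_e}{k_e}\,W.
\end{equation}

\begin{lemma}\label{bundles}
Every bundle $e$ satisfies $k_e\le2$ and $k_eq_e\ge2-\beta^5>0.218$.
\end{lemma}

\begin{proof}
Changing the size of $e$ to $k$ multiplies $Z$ by $q_e+(1-q_e)k/k_e$. If $k_e\ge3$, then removing one edge of $e$ multiplies $W$ by at least $\frac23\beta^5>1$, contrary to Definition \ref{critical}(3). If $k_e=1$, then adding an edge to $e$ multiplies $W$ by $\beta^{-5}(2-q_e)$, so $q_e\ge2-\beta^5$. If $k_e=2$, then \eqref{dc} and \eqref{contract} give $W>2\alpha(G/e)\ge\beta(1-q_e)W$. Thus $2q_e>2-2\beta^{-1}=2-\beta^5$.
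\end{proof}

Call a vertex \emph{ordinary} if it has no stub and meets exactly two bundles, and call it a \emph{node} otherwise. The \emph{valence} of a node is the number of its bundles plus the number of its stubs.

\begin{lemma}\label{valence}
Every node has valence at least $3$.
\end{lemma}

\begin{proof}
Every vertex meets a bundle. So a node $v$ of smaller valence meets exactly one bundle $e$ and has at most one stub. It has a stub, since $q_e>0$. Then $Z(G-v)=3q_eZ$, and
\[
W>\alpha(G)=2\alpha(G-v)\ge2W(G-v)=3\beta^{5k_e}q_eW\ge3\beta^4k_eq_eW.
\]
This contradicts Lemma \ref{bundles}, because $3\beta^4\cdot0.218>1$.
\end{proof}

A \emph{thread} is a path of $\underline G$ whose ends are nodes and whose interior vertices are ordinary. For the moment we allow its two ends to coincide. Since $G$ is connected and has a node, each bundle lies in exactly one thread. For a thread $t$ with bundles $e_1,\dots,e_l$, put
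\[
l_t=l,\qquad R_t=\sum_i\frac1{k_{e_i}},\qquad \Pi_t=\prod_ik_{e_i}.
\]
For $k=1,2$ we have $k\beta^{9-5k}=2\beta^{-2/k}$, and therefore
\begin{equation}\label{threadweight}
\Pi_t\,\beta^{\,9(l_t-1)-5\sum_ik_{e_i}}=2^{l_t}\beta^{-9-2R_t}.
\end{equation}

Let $G-t$ be obtained by deleting the bundles and interior vertices of $t$. A spanning tree misses at most one bundle of $t$, and the trees which miss $e_i$ have total weight $Z(G-t)\Pi_t/k_{e_i}$. Hence
\[
\kappa_t:=\Pi_tZ(G-t)/Z=k_{e_i}q_{e_i}\qquad\text{for every }i,
\]
and $T$ misses a bundle of $t$ with probability $q_t=R_t\kappa_t$. Otherwise $T$ runs through all of $t$ in one of the two directions. Let $x_t$ and $x'_t$ be the probabilities of these two events.

\begin{lemma}\label{threads}
For every thread $t$, the numbers $R=R_t$, $\kappa=\kappa_t$, $q=q_t$, $x=x_t$ and $x'=x'_t$ satisfy one row of the following table.
\[
\begin{array}{c|c|c}
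R&\text{upper bound for }q&\text{lower bound for }x\text{ and }x'\\ \hline
1/2&0.194&0.186\\
1&0.322&0.118+q/2\\
3/2&0.406&0.24\\
2&0.459&0.25
\end{array}
\]
\end{lemma}

\begin{proof}
Let $e$ be a bundle of $t$, and put $\gamma=\beta^2/2=0.62996\ldots$. The right side of \eqref{contract} is $\gamma(1-\kappa)W$ if $k_e=1$, and $\frac12\beta(1-\kappa/2)W$ if $k_e=2$. The second expression is the larger one for $\kappa>0.218$. So in both cases
\begin{equation}\label{con}
\alpha(G/e)\ge\gamma(1-\kappa)W.
\end{equation}

In $G\setminus e$ the other bundles of $t$ form pendant paths, so $\alpha(G\setminus e)=2^{l_t-1}\alpha(G-t)$. By \eqref{threadweight}, $W(G-t)=2^{-l_t}\beta^{9+2R}\kappa W$. Thus $\alpha(G\setminus e)\ge\beta^{3+2R}\kappa W$. Adding \eqref{con} and using $\alpha(G)<W$, we obtain
\begin{equation}\label{first}
\kappa<\frac{1-\gamma}{\beta^{3+2R}-\gamma}.
\end{equation}
For $R\ge5/2$ the right side is less than $0.2$, contrary to Lemma \ref{bundles}. For $R=\frac12,1,\frac32,2$ it is less than $0.3865$, $0.3213$, $0.2701$, $0.2292$, respectively. This gives the bounds on $q=R\kappa$. In particular $q<1$, so the ends of $t$ are distinct.

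Let $u$ be the end at which $T$ enters $t$ in the event defining $x$, and form $G'$ by adding a stub to $G-t$ at $u$. Take a spanning tree of $\widehat G$ in this event. Deleting the thread and inserting the new stub gives a spanning tree of $\widehat{G'}$ of one third the weight, and each resulting tree arises $\Pi_t$ times. Counting also the trees which avoid the new stub, we get
\[
Z(G')\ge(\kappa+x/3)\,Z/\Pi_t.
\]
The graph $G'$ has fewer bundles than $G$, and $\alpha(G')=\alpha(G-t)$. Hence
\[
\alpha(G\setminus e)\ge2^{l_t-1}W(G')\ge\beta^{2R}(\kappa+x/3)W.
\]
Adding \eqref{con} gives $\beta^{2R}(\kappa+x/3)+\gamma(1-\kappa)<1$. Since $x'=1-R\kappa-x$, this says that
\[
x'>1-3(1-\gamma)\beta^{-2R}+\bigl(3-R-3\gamma\beta^{-2R}\bigr)\kappa.
\]
For $R=\frac12,1,\frac32,2$ the right side is at least
\[
0.01+0.81\kappa,\qquad0.118+\kappa/2,\qquad0.215+0.16\kappa,\qquad0.3-0.2\kappa,
\]
respectively. The bounds on $x'$ now follow from $\kappa>0.218$ and \eqref{first}. The bounds on $x$ follow by symmetry.
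\end{proof}

Let $H$ be the graph whose vertices are the nodes of $G$, with their stubs, and whose edges are the threads. The tree $T$ cannot run through two threads with the same ends, and each $q_t$ is less than $1/2$, so $H$ is simple. Give the edge $t$ weight $1/R_t$. A spanning tree has $\Pi_t$ ways to run through $t$ and $\Pi_tR_t$ ways to miss one bundle of $t$. Thus
\[
Z=Z_H\prod_t\Pi_tR_t,
\]
and the numbers $x_t,x'_t,q_t$ agree with those of Section \ref{walks}. They are positive by Lemmas \ref{bundles} and \ref{threads}. The cycles of $H$ correspond to the cycles of $\underline G$, and we can now compare the factors which a cycle contributes to Lemma \ref{harris} and to Proposition \ref{bethe}.

\begin{lemma}\label{cycles}
If a cycle $C$ of $H$ corresponds to a cycle of length $L$ in $\underline G$, then
\[
\bigl(1-\rho(C)\bigr)^2\le1-2^{1-L}.
\]
\end{lemma}

\begin{proof}
We first show that $\rho_t\ge0.505^{\,l_t}$, using Lemma \ref{threads} and its notation. If $R=1/2$, then the larger of $x,x'$ exceeds $0.4$, so $xx'/q\ge0.186\cdot0.4/0.194>0.38$. If $R=1$, then $x+x'=1-q$ gives
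\[
\frac{xx'}{q}\ge\frac{(0.118+q/2)(0.882-3q/2)}{q}=\frac{0.104076}{q}+0.264-\frac{3q}4.
\]
This decreases in $q$ and exceeds $0.345$ at $q=0.322$. In both cases \eqref{rho} gives $\rho_t^2>0.345/1.345>0.505^2$. If $R\ge3/2$, then $l_t\ge2$ and $xx'/q>2\cdot0.24^2$, so $\rho_t>0.3>0.505^2$. This proves the claim.

Every bundle has $q_e<1/3$. For a thread with $R=1/2$ this is the bound on $q$, and for the other threads $q_e\le\kappa<0.322$ by \eqref{first}. Since $T$ misses a bundle of every cycle, $L\ge4$. Put $z=2^{-L}\le1/16$. Then $1>\rho(C)\ge1.01^Lz\ge1.04z$, and
\[
\bigl(1-\rho(C)\bigr)^2\le(1-1.04z)^2=1-2z-z(0.08-1.0816z)\le1-2z.\qedhere
\]
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{main}
Every grounded graph satisfies $W(G)\le\alpha(G)$.
\end{thm}

\begin{proof}
Suppose not. Let $G$ be critical, and let $H$ be as above, with $N$ vertices. The graph $G$ has $N+\sum_t(l_t-1)$ vertices and $\sum_tl_t$ bundles. By \eqref{threadweight},
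\[
W(G)=2^{b(G)}\,\beta^{\,9N-3s(G)}\,Z_H\prod_tR_t\,\beta^{-9-2R_t}.
\]
We bound $Z_H$ from above by Proposition \ref{bethe}, and $\alpha(G)$ from below by Lemma \ref{harris}. By Lemma \ref{cycles} the contributions of the cycles may then be dropped, which leaves
\begin{align*}
\log\frac{W(G)}{\alpha(G)}\ \le\ &9N\log\beta-\sum_{\text{stubs }a}\bigl(x_a\log(3x_a)+3\log\beta\bigr)\\
&+\sum_t\bigl(\psi(x_t)+\psi(x'_t)+q_t\log(R_t/q_t)-(9+2R_t)\log\beta\bigr).
\end{align*}
By \eqref{sumone} the sum of $x_a$ over all arcs is $N$, and by Lemma \ref{valence} there are at least $3N$ arcs. Since $3\log\beta>\frac13$, we have
\[
9N\log\beta\le\sum_a\bigl(x_a+3\log\beta-\tfrac13\bigr).
\]
Distributing this sum over the threads and stubs gives
\begin{equation}\label{total}
\log\frac{W(G)}{\alpha(G)}\le\sum_t\phi_{R_t}(x_t,x'_t)+\sum_{\text{stubs }a}\sigma(x_a).
\end{equation}

Call an arc \emph{short} if it belongs to a thread with $R_t\le1$. Such a thread has $q_t<1/3$. A thread with $R_t\ge3/2$ has $q_t>\frac32\cdot0.218$ and $x_t,x'_t\ge0.24$, so $x_t,x'_t<1/2$. Thus Lemma \ref{local} applies to every term of \eqref{total}. It shows that the right side is at most $\sum_af(a)$, where
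\[
f(a)=\begin{cases}\eta(x_a-\frac13)-\frac23\eta^2&\text{if $a$ is short,}\\ \chi(x_a)&\text{otherwise.}\end{cases}
\]

Consider the $d\ge3$ arcs leaving a node. If none of them is short, then the sum of $f$ over these arcs is nonpositive, since $\chi\le0$. If at least one is short, then by \eqref{chi} and \eqref{sumone} the sum is at most
\[
\eta\Bigl(1-\frac d3\Bigr)+\frac{d-1}3\,\eta^2-\frac23\,\eta^2=\frac{d-3}3\,(\eta^2-\eta)\le0.
\]
Summing over the nodes gives $W(G)\le\alpha(G)$, a contradiction.
\end{proof}

\section{Derivation of the Density Thresholds}\label{thresholds}

\subsection{Acyclic Orientations of Sparse Graphs}
We return to graphs without stubs.

\begin{thm}\label{ineq}
A connected loopless graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\alpha(G)\ \ge\ 2^{(9(n-1)-5m)/6}\,\tau(G).
\]
\end{thm}

\begin{proof}
Place three stubs at one vertex of $G$. A spanning tree of $\widehat G$ consists of a spanning tree of $G$ and one stub, so $Z(G)=\tau(G)$ and $W(G)=\beta^{9(n-1)-5m}\tau(G)$. Now apply Theorem \ref{main}.
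\end{proof}

To show that the exponent is sharp we use a theorem of B.~McKay \cite{McK}, in the form given by R.~Lyons \cite{Ly}: if $F$ ranges over a sequence of connected cubic graphs whose girth tends to infinity, and $F$ has $N$ vertices, then
\begin{equation}\label{mckay}
\tau(F)=(4/\sqrt3)^{N}\,2^{o(N)}.
\end{equation}
There is such a sequence of $2$-connected graphs. For example, one may take Cayley graphs of suitable finite quotients of the residually finite group $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$.

\begin{thm}\label{sharp}
For each $c\in[9/5,9/4]$ there is a sequence of $2$-connected loopless graphs with $n\to\infty$ and $m/n\to c$ for which
\[
\alpha(G)=2^{(9(n-1)-5m)/6+o(n)}\,\tau(G).
\]
\end{thm}

\begin{proof}
Take $F$ as above, and an integer $j$ with $0\le j\le3N/2$. Replace $j$ edges of $F$ by paths of three double edges. Replace each remaining edge by a path made of a single edge and a double edge, as in Example \ref{small}. The resulting graph $G$ is $2$-connected, and
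\[
n=\frac{5N}2+j,\qquad m=\frac{9N}2+3j,\qquad b(G)=3N+j,\qquad\frac{9n-5m}6=-j.
\]
As $j/N$ runs from $0$ to $3/2$, the ratio $m/n$ runs from $9/5$ to $9/4$. So we can choose $j$ with $m/n\to c$.

A spanning tree has $2$ ways to run through a path with two bundles, and $3$ ways to miss one of its bundles. For a path with three bundles these numbers are $8$ and $12$. A spanning tree of $F$ contains $N-1$ edges and misses $N/2+1$. By \eqref{mckay},
\[
\tau(G)=4^j\,2^{N-1}\,3^{N/2+1}\,\tau(F)=2^{3N+2j+o(N)}.
\]
Since $\alpha(G)\le2^{b(G)}$, we get $\alpha(G)/\tau(G)\le2^{-j+o(N)}$. Theorem \ref{ineq} gives the opposite inequality.
\end{proof}

\begin{thm}\label{threshold}
Every connected loopless graph with $m\le\frac95(n-1)$ satisfies $\alpha(G)\ge\tau(G)$. For every $c>9/5$ there are infinitely many $2$-connected loopless graphs with $m\le c(n-1)$ and $\alpha(G)<\tau(G)$.
\end{thm}

\begin{proof}
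The first statement is immediate from Theorem \ref{ineq}. For the second, apply Theorem \ref{sharp} at a density strictly between $9/5$ and $\min(c,9/4)$. Along the resulting sequence $\alpha/\tau$ tends to zero.
\end{proof}

\subsection{Totally Cyclic Orientations of Planar Graphs}
In this subsection loops are allowed, and each loop has two orientations.

\begin{thm}\label{planar}
A connected bridgeless planar graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\alpha^*(G)\ \ge\ 2^{(4m-9(n-1))/6}\,\tau(G).
\]
In particular, $\alpha^*(G)\ge\tau(G)$ if $m\ge\frac94(n-1)$.
\end{thm}

\begin{proof}
A plane dual $G^*$ is connected and loopless, and has $m$ edges and $m-n+2$ vertices. It satisfies $\alpha(G^*)=\alpha^*(G)$ and $\tau(G^*)=\tau(G)$. Apply Theorem \ref{ineq} to $G^*$.
\end{proof}

The extremal graphs of Theorem \ref{sharp} are not planar, so they cannot be dualized as graphs. The optimality of $9/4$ mentioned in the abstract and the introduction must therefore be read for the class of cographic matroids, which contains the cycle matroids of planar graphs. Indeed, by the duality of the Tutte polynomial, Theorem \ref{threshold} says that a cographic matroid $M$ of rank $r$ with no coloops and at least $\frac94r$ elements satisfies $T_M(0,2)\ge T_M(1,1)$, and that no smaller constant has this property. We have not shown that $9/4$ is the best constant within the smaller class of planar graphs.

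\end{document}
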